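\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\M}{\mathcal M_g^n}
\newcommand{\Mbar}{\overline{\mathcal M_g^n}}
\newcommand{\Mc}{\overline{M_g^n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Power quotients of mapping class groups]{A short proof that power quotients of mapping class groups are K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Eyssidieux and Funar states that certain orbifold compactifications of the moduli stack of pointed curves are uniformizable, so that certain quotients of mapping class groups by powers of Dehn twists are K\"ahler groups. We prove it for a larger set of exponents, replacing quantum representations by two commutator computations in a finite metabelian group.
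\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements}

Let $\Sigma_g^n$ be the closed oriented surface $\Sigma_g$ of genus $g$ with $n$ marked points, where $2g-2+n>0$. Write $\Mod(\Sigma_g^n)$ for its mapping class group and $\PMod(\Sigma_g^n)$ for the subgroup fixing each marked point. This subgroup is the fundamental group of the moduli stack $\M$ of smooth $n$-pointed curves. Let $\Mbar$ be the stack of stable curves and $\Mc$ its coarse moduli space.

A \emph{weight} $\bk$ assigns to each essential simple closed curve $c$ on $\Sigma_g^n$ an integer $k_c\ge1$ depending only on the $\PMod(\Sigma_g^n)$-orbit of $c$. The powers $T_c^{k_c}$ of the Dehn twists generate a normal subgroup $\Mod(\Sigma_g^n)[\bk]$ of $\PMod(\Sigma_g^n)$. We write $[k,m]$ for the weight equal to $k$ on non-separating curves and to $m$ on separating ones, and $[p]$ for $[p,p]$.

The quotients by these subgroups arise as fundamental groups of compactifications of $\M$. Aramayona and Funar \cite{AF} used level structures to obtain virtually K\"ahler quotients of this kind. Eyssidieux and Funar \cite{EF} obtained K\"ahler ones by means of quantum representations. We prove the following form of their theorem.

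\begin{theorem}\label{main}
Suppose that $2g-2+n>0$ and $(g,n)\neq(1,1),(2,0)$.
\begin{enumerate}
\item For each weight $\bk$ there is a compact K\"ahler orbifold $\Mbar[\bk]$ which compactifies $\M$, has coarse space $\Mc$, and has fundamental group $\PMod(\Sigma_g^n)/\Mod(\Sigma_g^n)[\bk]$.
\item Let $k\ge5$ and let $m\ge3$ divide $k$. Then $\Mbar[k,m]$ is uniformizable, and both
\[
\PMod(\Sigma_g^n)/\Mod(\Sigma_g^n)[k,m]
\quad\text{and}\quad
\Mod(\Sigma_g^n)/\Mod(\Sigma_g^n)[k,m]
\]
are fundamental groups of smooth complex projective varieties. In particular they are K\"ahler groups.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{EF} consists of (1) and of two families of cases of (2): $(k,m)=(p,p)$ with $p\ge5$ odd, and $(k,m)=(2p,p/\gcd(p,4))$ with $p\ge10$ even. Part (2) also covers the weight $[p]$ for even $p\geq6$, and the bound $p\ge5$ is sharp in positive genus (Remark \ref{sharp}). The application to Bogomolov--Katzarkov surfaces in \cite[Thm.~1.2]{EF} uses representations with infinite image and is not treated here.

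The difficulty is to find a finite quotient of the mapping class group in which commuting Dehn twists have the prescribed orders and satisfy no further relation. The approach of \cite{EF} uses the skein TQFT, the combinatorics of its admissible colorings and an induction on the surface. We use the permutation action on $\Hom(\pi_1(\Sigma_g),G)/G$, where
\[
G=\bigl(\Z[\zeta]/m\bigr)\rtimes\langle\zeta\rangle,\qquad \zeta=e^{2\pi i/k}.
\]
The exponent of $T_c$ in a product of commuting twists is read off from a single loop which crosses $c$ twice and is killed by a homomorphism to $G$. No induction is needed, and the argument is the same for both parities and all genera.

Here is what we take from earlier work. Such actions go back to the Teichm\"uller level structures of Deligne and Mumford \cite[\S5]{DM}. The closest result is due to Pikaart and de Jong \cite[Thm.~3.1.3]{PJ}. Their computation for nilpotent levels gives uniformizability for the weight $[p]$ when $n=0$ and $p$ is prime to $6$; see \cite{BP} for pointed curves. Smooth covers of metabelian type were constructed by Looijenga \cite{Loo} and generalized by Boggi \cite{Bo}, using the homology of covering surfaces. For $m=k$, the group $G$ is the one used by Coulon, Sisto and Wilton \cite[Prop.~2.1]{CSW} to find the orders of simple loops in power quotients of surface groups. Parts (1) and (3) of Lemma \ref{group} adapt their computations. Our test for a twist, Lemma \ref{test}, is related to the study of automorphisms of twisted covers in \cite[\S7]{ACV}. The reduction to isotropy groups and the passage from orbifolds to manifolds follow \cite{EF}. Our contribution is the proof of Proposition \ref{level}.

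Section 2 constructs the orbifolds and proves part (1). Section 3 constructs the finite quotient. Section 4 shows that the isotropy groups inject into it and proves part (2).

\section{The orbifold and its fundamental group}

\subsection{Conventions}
Orbifolds are complex analytic with trivial generic isotropy, so they can be defined by charts. A compact orbifold is \emph{uniformizable} if some finite covering of it is a manifold. Equivalently, all its isotropy groups inject into one finite quotient of its fundamental group. A \emph{multicurve} is a set $\sigma$ of disjoint, pairwise non-isotopic, essential simple closed curves. A \emph{multitwist} is a product $\prod_{c\in\sigma}T_c^{a_c}$.

We use the following classical facts; see \cite{DM,Knu} and \cite[Ch.~X--XV]{ACG}. The two excluded pairs $(g,n)$ are those for which the generic curve has a non-trivial automorphism.

\begin{itemize}
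\item[(M1)] $\Mbar$ is a compact connected orbifold and $\Mc$ is projective. The universal covering of $\M$ is Teichm\"uller space $\mathcal T$, with deck group $\PMod(\Sigma_g^n)$. The action of $\Mod(\Sigma_g^n)$ on $\mathcal T$ covers the action of the symmetric group which relabels the marked points.

\item[(M2)] A stable curve $C$ is obtained from $\Sigma_g^n$ by pinching a multicurve $\sigma$. The base of its universal deformation is a chart at $C$. It can be taken to be a ball $B$, with coordinates $q_c$ ($c\in\sigma$) and $w_j$, on which the finite group $\Aut(C)$ acts unitarily, permuting the $q_c$ up to scalars. The node corresponding to $c$ persists exactly over $\{q_c=0\}$.

\item[(M3)] Let $B^*=\{\prod q_c\ne0\}$, and let $\Gamma_C$ be the orbifold fundamental group of $[B^*/\Aut(C)]$, so that
\[
1\to\Z^\sigma\to\Gamma_C\to\Aut(C)\to1
\]
is exact. The natural map $\Gamma_C\to\PMod(\Sigma_g^n)$ sends $(a_c)\in\Z^\sigma$ to $\prod T_c^{a_c}$. The pinching map $\Sigma_g\to C$ is $\Gamma_C$-equivariant up to homotopy.
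\end{itemize}

\subsection{Roots along the boundary}
For each chart as in (M2), let $B[\bk]\to B$ be the branched covering $q_c=\tau_c^{k_c}$. It is a bounded star-shaped domain in the coordinates $(\tau,w)$. Automorphisms of $C$ preserve the weights of the nodes, so they lift to unitary maps of $B[\bk]$. All these lifts form a finite group $I_C$, and $B[\bk]/I_C=B/\Aut(C)$. The preimage of $B^*$ is the covering of $[B^*/\Aut(C)]$ associated with the subgroup $\bigoplus k_c\Z$, and its deck group is $I_C$. Thus
\begin{equation}\label{isotropy}
I_C=\Gamma_C\Big/\bigoplus_{c\in\sigma}k_c\Z .
\end{equation}

Near any point of $B$, we have extracted a root of prescribed order of an equation of each boundary branch through that point. Two equations of a branch differ by a unit, and units have local roots. Hence the changes of charts of $\Mbar$ lift locally, and the pairs $(B[\bk],I_C)$ form an orbifold atlas on $\Mc$. This defines the compact orbifold $\Mbar[\bk]$. Away from the boundary it is $\M$, and its isotropy group at $C$ is $I_C$. A modular description by twisted curves, which we do not need, is given in \cite{Ch}.

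\begin{prop}\label{pi1}
The inclusion of $\M$ induces an isomorphism
\[
\PMod(\Sigma_g^n)/\Mod(\Sigma_g^n)[\bk]\simeq\pi_1(\Mbar[\bk]).
\]
\end{prop}

\begin{proof}
Since $B[\bk]$ is simply connected, the coverings of $[B[\bk]/I_C]$ correspond to $I_C$-sets. By \eqref{isotropy} and (M3), a covering of $\M$ extends over this chart if and only if $T_c^{k_c}$ acts trivially on its fiber for all $c\in\sigma$. Morphisms between such coverings extend uniquely, so the local extensions glue. Every essential curve is pinched in some stable curve. Restriction therefore identifies the category of coverings of $\Mbar[\bk]$ with that of $\PMod(\Sigma_g^n)$-sets on which $\Mod(\Sigma_g^n)[\bk]$ acts trivially.
\end{proof}

\subsection{The K\"ahler metric}
The next proposition completes the proof of Theorem \ref{main}(1). It is an instance of a known fact about orbifolds with projective coarse space (compare \cite{Wu}), and we include the usual patching argument.

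\begin{prop}
The orbifold $\Mbar[\bk]$ is K\"ahler.
\end{prop}

\begin{proof}
Embed $\Mc$ in $\mathbb P^N$ and let $\omega$ be the Fubini--Study form. Choose finitely many of the charts above, say $U_i\to V_i\subset\Mc$, and smooth functions $\theta_i:\mathbb P^N\to[0,1]$ such that $\Mc\cap\supp\theta_i\subset V_i$ and $\max_i\theta_i=1$ on $\Mc$. Let $h_i$ be the squared norm on $U_i$, rescaled to be at most $1$. It descends to $V_i$. Put $u_i=3\theta_i+h_i$. For small $\varepsilon>0$ the forms $\omega+3\varepsilon\,dd^c\theta_i$ are positive on $\mathbb P^N$, so $\omega+\varepsilon\,dd^cu_i$ is positive definite on $U_i$.

The regularized maximum \cite[Lemma I.5.18]{Dem} is a smooth, symmetric, convex, non-decreasing function of any finite number of real arguments. It commutes with adding a common constant to the arguments. With parameter $1/2$, it is unchanged on omitting an argument which lies at least $1$ below the largest. Let $u(x)$ be the regularized maximum of those $u_i(x)$ for which $x\in V_i$. Outside $\supp\theta_i$ we have $u_i\le1$ while some $u_j\ge3$, so $u_i$ can be omitted there. Hence $u$ is smooth in the charts. By the chain rule and convexity, $dd^cu$ is pointwise bounded below by a convex combination of the $dd^cu_i$. Thus $\omega+\varepsilon\,dd^cu$ is an orbifold K\"ahler form.
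\end{proof}

\section{Finite mapping class group representations}

From now on $k\ge5$, and $m\ge3$ divides $k$. We put $k_c=k$ if $c$ is non-separating and $k_c=m$ if $c$ is separating. This section proves:

\begin{prop}\label{level}
If $2g-2+n>0$, there is a normal subgroup $\Lambda$ of finite index in $\PMod(\Sigma_g^n)$ such that:
\begin{itemize}
\item[(a)] $\Lambda$ acts trivially on $H_1(\Sigma_g;\Z/k)$;
\item[(b)] a multitwist $\prod_{c\in\sigma}T_c^{a_c}$ lies in $\Lambda$ if and only if $k_c\mid a_c$ for all $c\in\sigma$.
\end{itemize}
\end{prop}

\subsection{The metabelian group}
Let $\zeta=e^{2\pi i/k}$ and $R=\Z[\zeta]/m\Z[\zeta]$. Let $G=R\rtimes\langle\zeta\rangle$, with product $(b,\xi)(b',\xi')=(b+\xi b',\xi\xi')$. Set
\[
r=(0,\zeta),\qquad t=(1,1),\qquad z=[t,r]=trt^{-1}r^{-1}=(1-\zeta,1).
\]

\begin{lem}\label{group}
Let $a$ be an integer.
\begin{enumerate}
\item The exponent of $G$ divides $k$, and that of $[G,G]$ divides $m$.
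\item If $z$ commutes with $(zr)^a$, then $k\mid a$.
\item If $r$ commutes with $z^a$, then $m\mid a$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(b,\xi)^k=((1+\xi+\dots+\xi^{k-1})b,1)$. The sum is $0$ or $k$, so it vanishes in $R$. Also $[G,G]\subset R$. This proves (1).

Let $d=[\Q(\zeta):\Q]$. If $k$ is not a prime power, then $1-\zeta$ is a unit of $\Z[\zeta]$. If $k$ is a power of a prime $\ell$, then $1-\zeta$ has norm $\ell$, and $d\ge\max(4,\ell-1)$ because $k\ge5$. In both cases the norm of $1-\zeta$ is less than $(3/2)^d$.

The hypothesis of (2) says that $m$ divides $(1-\zeta)(1-\zeta^a)$ in $\Z[\zeta]$. The norm of this product is less than $(3/2)^d2^d\le m^d$ in absolute value. So the product is zero, and $k\mid a$.

The hypothesis of (3) says that $m$ divides $a(1-\zeta)^2=a-2a\zeta+a\zeta^2$. If $1-\zeta$ is a unit, then $m\mid a$. Otherwise $d\ge4$, so $1,\zeta,\zeta^2$ belong to a $\Z$-basis of $\Z[\zeta]$, and again $m\mid a$.
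\end{proof}

\subsection{Multitwists on closed surfaces}
Assume in this subsection that $n=0$, so that $g\ge2$. Put $\pi=\pi_1(\Sigma_g)$. Define $\Lambda$ as the kernel of the action of $\Mod(\Sigma_g)$ on the finite set $\Hom(\pi,G)/G$ of conjugacy classes of homomorphisms.

Two homomorphisms $\pi\to\langle r\rangle$ which are conjugate in $G$ are equal, as one sees by projecting to $G/R$. Hence $\Lambda$ acts trivially on $H^1(\Sigma_g;\Z/k)$, which gives (a).

The twist $T_c^a$ changes a loop by inserting $c^{\pm a}$ at each crossing with $c$. It therefore fixes the class of every $\rho:\pi\to G$ with $\rho(c)^a=1$. Separating curves lie in $[\pi,\pi]$, so Lemma \ref{group}(1) gives $T_c^{k_c}\in\Lambda$ for all $c$. This is the ``if'' part of (b).

For the converse, let $\phi=\prod_{e\in\sigma}T_e^{a_e}\in\Lambda$, with the twists supported in disjoint thin annuli. Fix $c\in\sigma$ and write $\phi=T_c^a\psi$, where $a=a_c$ and $\psi$ is the product of the other factors. Orient $c$ and take the base point on it. A \emph{left loop} is a based loop which meets $c$ only at its endpoints, and which leaves and returns on the left side of $c$. \emph{Right loops} are defined similarly.

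\begin{lem}\label{test}
Let $x$ be a left loop and $y$ a right loop. If a homomorphism $\rho:\pi\to G$ takes the same value $u$ on $x$, $y$, $\psi(x)$ and $\psi(y)$, then $u$ commutes with $\rho(c)^a$.
\end{lem}

\begin{proof}
Since $\rho$ kills $xy^{-1}$ and $\phi\in\Lambda$, it also kills $\phi(xy^{-1})$. The closed curve $\psi(x)\psi(y)^{-1}$ crosses $c$ twice, in opposite directions. So $\phi(xy^{-1})$ is freely homotopic to $\psi(x)\,c^{\pm a}\,\psi(y)^{-1}c^{\mp a}$. Applying $\rho$ gives $[u,\rho(c)^{\pm a}]=1$.
\end{proof}

In the next two proofs we enlarge $\sigma$ by adding curves with exponent $0$.

\begin{lem}\label{nonsep}
If $c$ is non-separating, then $k\mid a$.
\end{lem}

\begin{proof}
Enlarge $\sigma$ to a pants decomposition. Remove the open annuli around the curves other than $c$, and let $X$ be the component containing $c$. Then $\psi$ is the identity on $X$. If $X$ is a one-holed torus, it contains a curve $b$ crossing $c$ once. In homology $\phi[b]=[b]\pm a[c]$, and (a) gives $k\mid a$.

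Otherwise $X$ is a four-holed sphere. As $c$ is non-separating, some component of $\Sigma_g\setminus X$ is adjacent to both halves of $X$. Number the boundary circles of $X$ so that $1,2$ lie on the left of $c$, so that $3,4$ lie on the right, and so that this component is adjacent to $2$ and $3$. Choose corresponding left loops $x_1,x_2$ and right loops $x_3,x_4$ with
\[
\pi_1(X)=\langle x_1,x_2,x_3,x_4\mid x_1x_2x_3x_4=1\rangle,\qquad c=x_1x_2 .
\]
Define $\rho$ on $\pi_1(X)$ by
\[
(x_1,x_2,x_3,x_4)\longmapsto(z,\ r,\ r^{-1},\ z^{-1}).
\]

We claim that $\rho$ extends to $\pi$, that is, that the associated principal $G$-covering extends over each component $Y$ of $\Sigma_g\setminus X$. Let $J\subset\{1,2,3,4\}$ index the boundary circles of $Y$. By the standard presentation of $\pi_1(Y)$, it suffices to find conjugates of the $\rho(x_j)$, $j\in J$, whose product is $1$, or is a commutator if $Y$ has positive genus. The set $J$ contains both or neither of $2$ and $3$, which leaves the following cases.
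\begin{itemize}
\item For $J=\{2,3\}$, $\{1,4\}$ or $\{1,2,3,4\}$, the product of the $\rho(x_j)$ is $1$.
\item For $J=\{1,2,3\}$ we have $z\cdot r\cdot(tr^{-1}t^{-1})=1$. For $J=\{2,3,4\}$ we have $(trt^{-1})\cdot r^{-1}\cdot z^{-1}=1$.
\item For $J=\{1\}$ or $\{4\}$, the surface $Y$ is not a disk and so has positive genus, and $z^{\pm1}$ is a commutator.
\end{itemize}
This proves the claim. Lemma \ref{test}, with $x=x_1$ and $y=x_4^{-1}$, shows that $z$ commutes with $\rho(c)^a=(zr)^a$. Now apply Lemma \ref{group}(2).
\end{proof}

\begin{lem}\label{sep}
If all the curves of $\sigma$ are separating, then $m\mid a$.
\end{lem}

\begin{proof}
Enlarge $\sigma$ to a maximal multicurve of separating curves. Its complementary pieces are one-holed tori and pairs of pants. Let $Y$ be either of the two subsurfaces bounded by $c$. We construct $\rho:\pi_1(Y)\to G$ and $x\in\pi_1(Y)$ such that
\[
\rho(c)=z,\qquad \rho(x)=\rho(\psi(x))=r .
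\]

If $Y$ is a one-holed torus, then $\psi$ is the identity on $Y$. Choose a free basis $v,x$ of $\pi_1(Y)$ with $c=[v,x]$, and send it to $t,r$.

Otherwise $Y$ is the union of a pair of pants adjacent to $c$, on which $\psi$ is the identity, and of two $\psi$-invariant subsurfaces $Y_1,Y_2$. Each $Y_i$ has positive genus and a single boundary loop $c_i$. Using base paths in the pair of pants, we have $\pi_1(Y)=\pi_1(Y_1)*\pi_1(Y_2)$ and $c=c_1c_2$. On $\pi_1(Y_1)$, send the first pair of standard generators to $t,r$ and the others to $1$, so that $\rho(c_1)=z$. On $\pi_1(Y_2)$, take any surjection onto $\langle r\rangle$, so that $\rho(c_2)=1$. Choose $x\in\pi_1(Y_2)$ with $\rho(x)=r$. Twists about separating curves act trivially on $H_1(Y_2;\Z)$, so $\rho(\psi(x))=r$ as well.

The homomorphisms constructed on the two sides agree on $c$, so they define a homomorphism $\pi\to G$. By Lemma \ref{test}, $r$ commutes with $z^a$. Now apply Lemma \ref{group}(3).
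\end{proof}

Given any multitwist in $\Lambda$, Lemma \ref{nonsep} shows that its non-separating exponents are divisible by $k$. The corresponding factors lie in $\Lambda$ and can be removed. Lemma \ref{sep} applies to what remains. This proves Proposition \ref{level} for $n=0$.

\subsection{Marked points}
Let $n>0$. Remove an open disk around each marked point to obtain a compact surface $S$. Glue a one-holed torus to each boundary circle to obtain $\Sigma_{g+n}$, and note that $g+n\ge2$. Extension by the identity gives homomorphisms
\[
\PMod(\Sigma_g^n)\xleftarrow{\ \alpha\ }\Mod(S,\partial S)\xrightarrow{\ \beta\ }\Mod(\Sigma_{g+n}).
\]
The map $\alpha$ is onto, and its kernel is generated by the boundary twists, which are central \cite[\S3.6]{FM}. Let $\Lambda'\subset\Mod(\Sigma_{g+n})$ be the subgroup constructed above. Then $\Lambda=\alpha(\beta^{-1}(\Lambda'))$ is normal and of finite index in $\PMod(\Sigma_g^n)$.

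Collapsing the added tori gives an equivariant surjection $H_1(\Sigma_{g+n};\Z/k)\to H_1(\Sigma_g;\Z/k)$, so (a) holds. A multicurve $\sigma$ of $\Sigma_g^n$ can be placed in $S$. Then $\sigma\cup\partial S$ is a multicurve of $\Sigma_{g+n}$, and a curve of $\sigma$ separates $\Sigma_g$ if and only if it separates $\Sigma_{g+n}$. A multitwist along $\sigma$ lies in $\Lambda$ if and only if its product with some multitwist along $\partial S$ lies in $\Lambda'$. So (b) for $\Lambda$ follows from (b) for $\Lambda'$. This finishes the proof of Proposition \ref{level}.\qed

\section{Isotropy groups of stable curves}

\subsection{Automorphisms and homology}
The following lemma is classical; compare \cite[Thm.~1.13]{DM}. We give a proof which allows marked points.

\begin{lem}\label{aut}
An automorphism $f$ of a stable $n$-pointed curve $C$ which acts trivially on $H_1(C;\Z/k)$ is the identity.
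\end{lem}

\begin{proof}
By Minkowski's lemma, an integer matrix of finite order which is congruent to the identity modulo $k\ge3$ is the identity. So $f$ acts trivially on the lattice $H_1(C;\Z)$. On $H_2(C;\Z)$ it permutes the classes of the irreducible components. Let $\nu$ be the number of components which it moves. As $f$ has finite order, the Euler characteristic of its fixed locus $C^f$ equals its Lefschetz number $\chi(C)-\nu$. Hence $\chi(C\setminus C^f)=\nu$.

Distribute $\chi(C\setminus C^f)$ among the components on which $f$ is not the identity, counting each unfixed node as $1/2$ on each of its branches. Suppose that the normalization of such a component has genus $h$ and $s$ special points. Marked points are fixed, so the share of this component is at most $2-2h-s/2$. By stability, this bound is negative if $h\ge1$, and is at most $1/2$ if $h=0$. If $h=0$ and $f$ preserves the component, then $f$ has two fixed points on the normalization, and each lowers the bound by at least $1/2$.

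Thus moved components have share less than $1$, and the preserved ones have negative share. The shares can add up to $\nu$ only if there are no components of either kind, that is, if $f$ is the identity.
\end{proof}

\subsection{Uniformizability}
Let $\Lambda$ be as in Proposition \ref{level}. It contains $\Mod(\Sigma_g^n)[k,m]$ by (b). By Proposition \ref{pi1}, it defines a finite Galois covering $Z\to\Mbar[k,m]$.

\begin{prop}\label{unif}
The covering $Z$ is a smooth projective variety. In particular $\Mbar[k,m]$ is uniformizable.
\end{prop}

\begin{proof}
Let $C$ be a stable curve, and suppose that $\gamma\in\Gamma_C$ maps into $\Lambda$. The pinching map is equivariant and is surjective on first homology. By (a) and Lemma \ref{aut}, the image of $\gamma$ in $\Aut(C)$ is therefore trivial. So $\gamma\in\Z^\sigma$, and (b) gives $\gamma\in\bigoplus k_c\Z$. By \eqref{isotropy}, the isotropy group $I_C$ injects into $\PMod(\Sigma_g^n)/\Lambda$. Hence $Z$ is a compact complex manifold. It is projective because it is finite over $\Mc$.
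\end{proof}

\subsection{End of proof of Theorem \ref{main}}
We conclude by the standard device used in \cite[\S4.5]{EF}. Replace $\Lambda$ by the intersection of its finitely many conjugates in $\Mod(\Sigma_g^n)$. This preserves (a) and (b), because $\Mod(\Sigma_g^n)[k,m]$ is normal in $\Mod(\Sigma_g^n)$.

Let $\Pi$ be either of the two groups in Theorem \ref{main}(2). The universal covering $\widetilde Z$ of $Z$ is also that of $\Mbar[k,m]$, and its part over $\M$ is $\mathcal T/\Mod(\Sigma_g^n)[k,m]$. By (M1), the group $\Pi$ acts on this part, covering relabelings of the marked points. Relabelings preserve the weight $[k,m]$, so they are automorphisms of $\Mbar[k,m]$. Morphisms of coverings extend uniquely across the boundary, as in Proposition \ref{pi1}. So the action of $\Pi$ extends holomorphically to $\widetilde Z$. The normal subgroup $\Pi_0=\Lambda/\Mod(\Sigma_g^n)[k,m]$ acts as the deck group of $\widetilde Z\to Z$, and $F=\Pi/\Pi_0$ is finite.

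By a theorem of Serre \cite[Prop.~15]{Se}, every finite group acts freely on some simply connected smooth complex projective variety. Let $W$ be such a variety for $F$. The diagonal action of $\Pi$ on the simply connected manifold $\widetilde Z\times W$ is properly discontinuous, since that of $\Pi_0$ is. It is free, because an element fixing a point of $W$ lies in $\Pi_0$, which acts freely on $\widetilde Z$. The quotient $(Z\times W)/F$ is thus a smooth projective variety with fundamental group $\Pi$.\qed

\subsection{Concluding remarks}

\begin{rem}\label{sharp}
Let $g\ge1$ in Theorem \ref{main}, and let $c$ bound a one-holed torus with standard curves $b,b'$. Then $T_b$ and $T_{b'}$ satisfy the braid relation, and $T_c=(T_bT_{b'})^6$ is the image of the square of a central braid. For $p=2,3,4$, the quotient of the three-strand braid group by the $p$-th powers of its standard generators is finite \cite{Cox}. It is $S_3$ or the complex reflection group $G_4$ or $G_8$, with center of order $1,2,4$ respectively. So $T_c$ has order less than $p$ in $\pi_1(\Mbar[p])$. By \eqref{isotropy} and Theorem \ref{main}, for $g\ge1$ and $p\ge2$ the orbifold $\Mbar[p]$ is uniformizable exactly when $p\ge5$.
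\end{rem}

\begin{rem}
For even $p$, our quotient detects multitwists which the representations in \cite[Prop.~4.9(2)]{EF} appear to miss. Let $g\ge3$, $n=0$, and let $c,c'$ be a bounding pair. In an admissible coloring their colors $i,j$ have the same parity. Hence $T_cT_{c'}^{-1}$ acts in the quantum representation with eigenvalues $A^{(i-j)(i+j+2)}$, which are powers of $A^4$, where $A^{2p}=1$. Its $(p/2)$-th power is then trivial in that representation, and also on homology. Yet $T_cT_{c'}^{-1}$ has order $2p$ in the isotropy group. By Proposition \ref{level}(b) it has order $2p$ modulo $\Lambda$, so the statement of \cite[Thm.~1.1]{EF} is unaffected.
\end{rem}

\end{document}
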